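# Adaptive and Hindsight-Optimal Estimation of Portfolio Weights with Spectral Risk Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under elliptical returns, all spectral risk measures select the same efficient portfolio but estimate it with different accuracy. Zhou and Yuan (2026) showed how to learn the best measure among those supported away from the endpoints, for a fixed number $N$ of assets and $T$ independent observations from a normal scale mixture. We construct an explicit mixture of CVaRs that attains the infimum of the asymptotic variance over all spectral measures. It requires only finite variance and no sample splitting. It applies to general elliptical laws in fixed dimension $N\ge4$ and to normal scale mixtures with any $N=o(T)$, and volatility may be serially dependent. Its variance constant is strictly smaller than that of sample mean-variance optimization unless returns are Gaussian. When $\log T\ll N\ll T$, no convex law-invariant risk criterion is more accurate to first order, even if it is chosen with knowledge of both the sample and the true portfolio. Neither of these two restrictions on $N$ can be removed.

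## 1 Introduction

When many empirical criteria estimate the same parameter, one wants to know how accurate the best of them is and whether the data can find it. Portfolio selection under elliptical returns is such a problem. For a given target return, every mixture of conditional values-at-risk (CVaRs), or spectral risk measure (Acerbi, 2002), is minimized by the mean-variance portfolio $w_*$. The empirical minimizers differ, so the mixing measure $m$ can be chosen for accuracy alone.

Zhou and Yuan (2026) showed that the asymptotic covariance of the estimated weights depends on $m$ only through a scalar $I(m;c)$. Their main result, Theorem 6.2, gives a data-driven rule that attains the minimum of $I(m;c)$ over measures supported on $[u,1-u]$, for fixed $u>0$. It assumes fixed $N$ and independent observations from a normal scale mixture with continuous marginal densities. Their estimator of the mixing distribution also requires a fourth moment. They leave open the cases of vanishing $u$, growing $N$, and dependent returns. We make three contributions.

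First, we characterize the unrestricted bound $I^*(c)=\inf_m I(m;c)$. Zhou and Yuan proved that it is at most the mean-variance constant $J(c)$. We show that equality holds only for Gaussian returns. The bound can be computed from the law of a single portfolio return, so the radial distribution need not be estimated.

Second, we construct a rule that attains $I^*(c)$ under a second moment alone. It works for general elliptical laws in fixed dimension $N\ge 4$, and for normal scale mixtures whenever $N/T\to0$. In both cases the volatility may be any stationary ergodic sequence independent of the shocks.

Third, we prove a matching lower bound that allows hindsight. Let $\mathcal E_T$ consist of all portfolios that minimize some convex law-invariant risk criterion on the observed sample. If $\log T\ll N\ll T$, our estimator $\hat w$ satisfies
$$
\frac{\|\hat w-w_*\|_\Sigma}{\inf_{w\in\mathcal E_T}\|w-w_*\|_\Sigma}\xrightarrow{p}1 .
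$$
If $N$ is proportional to $T$, no member of $\mathcal E_T$ is consistent. If $N\to\infty$ with $N=O(\log T)$, hindsight gives a strict gain.

The closest related work concerns linear regression. Empirical spectral risks are analogues of the rank dispersions of Jaeckel (1972) and of weighted composite quantile losses (Koenker, 1984; Zou and Yuan, 2008; Bradic, Fan and Wang, 2011). Feng, Kao, Xu and Samworth (2024) learn the optimal convex loss by score matching, and our quadratic selection criterion adapts their idea. Tu, Wu, Zhang and Zhou (2026) treat general rank scores in growing dimension, and Bean et al. (2013) find optimal losses in proportional dimension. The theory in these papers takes errors to be independent of covariates. In our problem the corresponding variables share a random scale, and a constraint is estimated. Portfolio error in proportional dimension was studied by Ciliberti, Kondor and Mézard (2007) and El Karoui (2010). The optimality conditions that describe $\mathcal E_T$ are of the kind used by Post (2003) to test stochastic dominance efficiency.

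The upper bound uses empirical processes conditional on the volatilities. The lower bound combines the Gaussian rotation of Pisier (1986), isoperimetry, a high-dimensional form of the convexity argument of Pollard (1991), and the escape principle of Gordon (1988).

Section 2 sets up the problem, and Section 3 studies the efficiency bound. Section 4 constructs the adaptive rule, Section 5 establishes its optimality in hindsight, and Section 6 concludes. The appendices contain the proofs.

## 2 Spectral Risk Measures and Portfolio Estimation

### 2.1 Returns and the Target Portfolio

We observe returns $\mathbf r_1,\dots,\mathbf r_T\in\mathbb R^N$ and write $\|w\|_\Sigma^2=w^\top\Sigma w$.

**Assumption 1.** We have $\mathbf r_i=\mu+\lambda_i\Sigma^{1/2}\xi_i$ with $\Sigma\succ0$. The sequence $(\lambda_i)$ is positive, stationary and ergodic, its law does not depend on $T$, and $E\lambda_i^2=1$. It is independent of the i.i.d. vectors $\xi_i$, and one of the following holds.

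- **(G)** $\xi_i$ is standard Gaussian, and $N\ge3$ may depend on $T$.
- **(S)** $\xi_i$ is uniform on the sphere of radius $\sqrt N$, and $N\ge4$ is fixed.

With independent $\lambda_i$, case (G) is the normal scale mixture. Case (S) is then the general elliptical law with finite variance and no atom at its center.

Let $M=[\mu\ \ \mathbf 1]$, fix a target return $\mu_0$, and define
$$
[\,w_*\ \ b\,]=\Sigma^{-1}M(M^\top\Sigma^{-1}M)^{-1}\begin{bmatrix}\mu_0&1\\1&0\end{bmatrix},
\qquad s=\|w_*\|_\Sigma,\qquad c_T=\frac{b^\top\Sigma w_*}{s}.
$$
Thus $w_*+(y-\mu_0)b$ is the efficient portfolio with mean $y$. Let $D$ be an $N\times(N-2)$ matrix with $D^\top M=0$ and $D^\top\Sigma D=I$.

**Assumption 2.** The matrix $M$ has rank two, $\|b\|_\Sigma$ is bounded, and $c_T\to c$.

The bound on $\|b\|_\Sigma$ keeps the asymptotic slope of the efficient frontier away from zero. When $N$ is fixed we also fix $(\mu,\Sigma,\mu_0)$, and the assumption reduces to the rank condition.

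### 2.2 Empirical Spectral-Risk Portfolios

For a probability measure $m$ on $[0,1)$ and a loss $L$ with quantile function $q_L$, set
$$
\rho_m(L)=\int\mathrm{CVaR}_\alpha(L)\,dm(\alpha)=\int_0^1\varphi_m(p)q_L(p)\,dp,
\qquad \varphi_m(p)=\int_{[0,p)}\frac{dm(\alpha)}{1-\alpha}.
$$
The estimator $\hat w_m$ minimizes $\rho_m$, applied to the empirical law of the losses $-w^\top\mathbf r_i$, over
$$
\mathcal W_T=\{w:\ w^\top\mathbf 1=1,\ w^\top\bar{\mathbf r}=\mu_0\}.
$$
In the setting of Zhou and Yuan (2026, Corollary 4.3), its asymptotic covariance is $s^2\{bb^\top+I(m;c)DD^\top\}$. For growing $N$ we measure accuracy by
$$
\mathrm{Err}(w)=\frac TN\,\frac{\|w-w_*\|_\Sigma^2}{s^2}.
$$

## 3 The Efficiency Bound over All Spectral Measures

Let $(X,W)$ be the first two coordinates of $\lambda_1\xi_1$. The law $F$ of $X$ has variance one and a symmetric unimodal density $f$. The function
$$
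h(x)=E[X\,1\{X>x\}]
$$
is the zero-bias density of $F$ (Goldstein and Reinert, 1997). Rotation invariance gives the elliptical Stein identity $E[W^2\chi'(X)]=E[X\chi(X)]$ (cf. Landsman, 2006). Its right side equals $\int\chi'h$, so
$$
\|\psi\|_h^2:=\int\psi^2h=E[W^2\psi(X)^2].\tag{1}
$$
For $0<\rho_m(X)<\infty$, the efficiency functional of Zhou and Yuan can be written as
$$
I(m;c)=\|\psi_m\|_h^2,\qquad \psi_m=c+\frac{\varphi_m\circ F-1}{\rho_m(X)} .
$$
We use this formula as the definition in case (S) as well. The mean-variance constant is $J(c)=E[W^2(c+X)^2]=c^2+EX^4/3$, which may be infinite. Define
$$
I^*(c)=\inf\big\{\|\psi\|_h^2:\ \psi\text{ nondecreasing},\ E\psi(X)=c,\ E[X\psi(X)]=1\big\}.\tag{2}
$$

**Proposition 3.1.** Suppose Assumption 1 holds.

1. The infimum in (2) is finite and positive, and has an $F$-a.e. unique minimizer $\psi_*$.
2. We have $I^*(c)=\inf_mI(m;c)=\lim_{u\downarrow0}\inf_{\operatorname{supp}m\subset[u,1-u]}I(m;c)$.
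3. We have $I^*(c)\le J(c)$, with equality if and only if $X$ is Gaussian.

By uniqueness, restricting $m$ to $[u,1-u]$ strictly increases the minimum unless $\psi_*$ is constant in each tail of probability $u$. For Gaussian returns $\psi_*(x)=c+x$, so every fixed $u$ loses efficiency.

## 4 Data-Adaptive Efficient Portfolio Estimation

### 4.1 Learning the Spectral Measure

Let $V_1,\dots,V_T$ be the returns of the equally weighted portfolio, standardized so that $\sum V_i=0$ and $\sum V_i^2=T$. Let $\hat c$ be $c_T$ computed from the sample mean and covariance matrix.

**Step 1.** Put $k=\lceil N^{1/4}T^{3/4}\rceil$, and let $\hat\omega$ be the sum of the $k$ largest $V_i^2$, divided by $T$. Let $K=\hat K$ be the smallest power of two that is at least $2+\log(1/\hat\omega)$.

**Step 2.** For $0<j<K$, let $\hat q_j$ be the empirical $j/K$-quantile of the $V_i$, and put
$$
\hat h_j=\frac1T\sum_i(V_i-\hat q_j)_++\Big(1-\frac jK\Big)\hat q_j,\qquad
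\hat t_j=\frac1T\sum_iV_i(V_i-\hat q_j)_+ .
$$
Set $\hat h_0=\hat h_K=\hat t_K=0$ and $\hat t_0=1$. Here $\hat h_j$ estimates $h$ at the $j/K$-quantile, and $\hat t_j$ estimates the mass of $h$ to its right.

**Step 3.** With $\hat\kappa(g)=\sum_j(\hat h_{j-1}-\hat h_j)g_j$, let $\hat g$ minimize
$$
\hat Q(g)=\sum_{j=1}^K(\hat t_{j-1}-\hat t_j)\{g_j+\hat c\,\hat\kappa(g)\}^2-2\hat\kappa(g)
$$
over $\mathcal G_K=\{g\in[-K,K]^K:\ g_1\le\dots\le g_K,\ \sum_j g_j=0\}$.

**Step 4.** Let $\hat m$ place mass proportional to $(1-j/K)(\hat g_{j+1}-\hat g_j)$ at $j/K$, for $0<j<K$. If $\hat g=0$, take $\hat m=\delta_{1/2}$. Set $\hat w=\hat w_{\hat m}$.

Step 3 is a convex quadratic program, and Step 4 is a linear program (Rockafellar and Uryasev, 2000). Step 1 refines the grid more slowly when a few observations carry much of the variance. This is what allows us to assume only a second moment.

### 4.2 Oracle Adaptivity without an Endpoint Restriction

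**Theorem 4.1 (Full oracle adaptivity).** Suppose Assumptions 1 and 2 hold.

1. If $N$ is fixed, then
$$
\sqrt T(\hat w-w_*)\Rightarrow\mathsf N\big(0,\ s^2\{bb^\top+I^*(c)DD^\top\}\big).
$$
2. In case (G), if $N\to\infty$ and $N/T\to0$, then $\mathrm{Err}(\hat w)\xrightarrow{p}I^*(c)$.

The covariance in part 1 is no larger than that in Theorem 6.2 of Zhou and Yuan (2026), simultaneously for every $u$. The theorem needs no bound on the density and no moment of $1/\lambda$ or $\log\lambda$.

## 5 Optimality in Hindsight

A comparison with each fixed $m$ leaves open whether a criterion tailored to the sample could do better. Call $\mathcal L:\mathbb R^T\to\mathbb R$ a *risk criterion* if it is convex, invariant under permutations, and satisfies $\mathcal L(\ell)>\mathcal L(\bar\ell\mathbf 1)$ for nonconstant $\ell$. Examples include every empirical spectral risk other than the mean, the variance, the maximal loss, and the average of any strictly convex function of the losses.

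Let $\mathcal E_T$ be the set of portfolios that minimize $\mathcal L(-w^\top\mathbf r_1,\dots,-w^\top\mathbf r_T)$ over $\mathcal W_T$ for at least one risk criterion. Minimizing $\mathrm{Err}$ over $\mathcal E_T$ amounts to choosing the criterion after seeing the sample and $w_*$.

**Theorem 5.1 (Optimality in hindsight).** Suppose Assumptions 1(G) and 2 hold, $N/T\to0$, and $N/\log T\to\infty$. Then
$$
\inf_{w\in\mathcal E_T}\mathrm{Err}(w)\xrightarrow{p}I^*(c).
$$

Together with Theorem 4.1, this gives the ratio stated in the introduction. Both restrictions on the dimension are needed.

**Proposition 5.2 (Sharpness of the range).** Suppose Assumptions 1(G) and 2 hold.

1. If $N/T$ converges to a limit in $(0,1)$, then for every deterministic $\epsilon_T\to0$,
$$
P\Big(\inf_{w\in\mathcal E_T}\|w-w_*\|_\Sigma\le\epsilon_Ts\Big)\to0 .
$$
2. If $\lambda_i\equiv1$, $N\to\infty$ and $N=O(\log T)$, then
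$$
\inf_{w\in\mathcal E_T}\mathrm{Err}(w)\le I^*(c)\,\frac{N}{N+\frac1{20}\log T}+o_P(1).
$$

The lower threshold reflects the size of the cone of monotone vectors in $\mathbb R^T$, whose squared Gaussian width is of order $\log T$. Hindsight can use that cone to cancel a fixed share of the noise only when $N=O(\log T)$.

## 6 Conclusion

One explicit mixture of CVaRs attains the best variance constant of the whole spectral class under finite variance. For normal scale mixtures it does so whenever $N=o(T)$. Once $N$ also exceeds $\log T$ in order, no risk criterion improves on it, however that criterion is selected.

Optimality here is relative to minimizers of risk criteria under the sample-mean constraint. It is not semiparametric efficiency over all estimators in the sense of Bickel (1982). We have not determined the best error in proportional dimension, and for $N=3$ we cover only normal scale mixtures. The grid size in Step 1 was chosen for the asymptotic proof, and its finite-sample calibration remains to be studied.

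## Appendix A: Proofs for Section 3

Throughout the appendices, $I^*=I^*(c)$ and $C$ is a constant that may change from line to line. In case (S) it may depend on $N$.

Write $X=\lambda Z$ and $\sigma^2=E[W^2\mid\lambda,Z]$. Thus $\sigma=\lambda$ in case (G), and $\sigma^2=\lambda^2(N-Z^2)/(N-1)$ in case (S). The law of $X^2/\sigma^2$ does not depend on that of $\lambda$, and its mean is $1$ or $(N-1)/(N-3)$, respectively. By (1), $\|\psi\|_h^2=E[\sigma^2\psi(X)^2]$. Cauchy–Schwarz then gives
$$
E|X\psi(X)|\le\sqrt3\,\|\psi\|_h.\tag{3}
$$

### A.1 A Compactness Lemma

**Lemma A.1.** Let $(X_n,\sigma_n,\Psi_n)$ be random triples with $\sigma_n>0$ and with $X_n,\Psi_n$ comonotone. Suppose that $(X_n,\sigma_n)\Rightarrow(X,\sigma)$, that $X_n^2/\sigma_n^2$ is uniformly integrable, and that $E[\sigma_n^2\Psi_n^2]$ is bounded. Then, along a subsequence, there is a nondecreasing $\psi$ such that
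$$
E\Psi_n\to E\psi(X),\qquad E[X_n\Psi_n]\to E[X\psi(X)],\qquad \|\psi\|_h^2\le\liminf E[\sigma_n^2\Psi_n^2].
$$
If in addition $E\Psi_n-cE[X_n\Psi_n]\to0$, then
$$
E[\sigma_n^2\Psi_n^2]\ge I^*\,(E[X_n\Psi_n])^2-o(1).\tag{4}
$$

*Proof.* Since $\sigma>0$, the sequence $\Psi_n$ is tight. In any weak limit $(X,\sigma,\Psi)$, the pair $(X,\Psi)$ is comonotone. As $X$ has no atoms, $\Psi=\psi(X)$ with $\psi$ nondecreasing. Fatou's lemma gives the norm bound.

For any event $A$,
$$
(E[|X_n\Psi_n|;A])^2\le E[\sigma_n^2\Psi_n^2]\,E[X_n^2/\sigma_n^2;A],
$$
so $X_n\Psi_n$ is uniformly integrable. Choose $x_0>0$ with $P(X>x_0)>0$. Tightness and comonotonicity bound $|\Psi_n|$ by a constant on $\{|X_n|\le x_0\}$. Hence $|\Psi_n|\le C+|X_n\Psi_n|/x_0$, and both expectations converge.

Under the additional condition, $\kappa=E[X\psi(X)]\ge0$ and $E\psi(X)=c\kappa$. If $\kappa>0$, then $\psi/\kappa$ is feasible in (2). Applying this along every subsequence proves (4). ∎

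### A.2 Proof of Proposition 3.1

The function $c+\operatorname{sgn}(x)/E|X|$ is feasible, and (3) gives $I^*\ge1/3$. Lemma A.1 gives existence of a minimizer, and strict convexity gives uniqueness.

Every $\psi_m$ is feasible, so $I^*\le\inf_mI(m;c)$. Conversely, truncate $\psi_*\circ F^{-1}-c$, approximate it by nondecreasing dyadic step functions, and center the result. By dominated convergence we obtain centered step functions $g$ with
$$
E[Xg(F(X))]\to1,\qquad \|c+g\circ F-\psi_*\|_h\to0.\tag{5}
$$
The measure $m$ built from $g$ as in Step 4 has compact support in $(0,1)$. It satisfies $\psi_m=c+g\circ F/E[Xg(F(X))]$. This proves part 2.

For part 3, we may assume $J(c)<\infty$. The function $c+x$ is feasible with value $J(c)$. Suppose it is optimal, and let $\chi$ be odd and Lipschitz. Then
$$
c+x+\epsilon\{\chi(x)-xE[X\chi(X)]\}
$$
is feasible for all small $|\epsilon|$. Differentiating its squared norm at $\epsilon=0$ gives
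$$
\int x\chi(x)h(x)\,dx=E[W^2X^2]\int x\chi(x)f(x)\,dx .
$$
Since $h$ and $f$ are even probability densities, $h=f$ a.e. Hence $h'=-xh$, and $X$ is Gaussian. Conversely, if $X$ is Gaussian then $h=f$. Bessel's inequality gives $\|\psi\|_h^2\ge c^2+1=J(c)$ for every feasible $\psi$. ∎

## Appendix B: Proofs for Section 4

### B.1 Coordinates

We condition on $(\lambda_i)$ here and in Appendix C. Almost surely, the empirical law of $\lambda_1,\dots,\lambda_T$ converges weakly and its second moment tends to one. It suffices to prove the results for each such realization.

Rescale $\lambda_i$ and $\Sigma$ so that $\sum_{i\le T}\lambda_i^2=T$. This leaves the returns and $w_*$ unchanged, and multiplies $s,D,c_T,\|b\|_\Sigma$ by factors tending to one. Put $\nu=\sqrt{N/T}$ and
$$
X_i=-w_*^\top(\mathbf r_i-\mu)/s,\qquad B_i=-b^\top(\mathbf r_i-\mu),\qquad W_i=-D^\top(\mathbf r_i-\mu).
$$
Write $B_i=c_TX_i+\beta B_i'$ with $\beta^2=\|b\|_\Sigma^2-c_T^2$, and let $Y_i=(W_i,B_i')\in\mathbb R^{N-1}$. Then $(X_i,Y_i)=\lambda_i(Z_i,G_i)$, where $(Z_i,G_i)$ is distributed as $\xi_i$. Let $G$ be the matrix with rows $G_i^\top$.

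Every $w\in\mathcal W_T$ has the form
$$
w=w_*+s(\theta b+D\delta),\qquad \theta=\frac{\bar X+\bar W^\top\delta}{1-\bar B},\tag{6}
$$
and $\|w-w_*\|^2_\Sigma=s^2(\theta^2\|b\|_\Sigma^2+\|\delta\|^2)$. Its losses are an increasing affine function of
$$
e_i=X_i+\theta B_i+W_i^\top\delta=(1+c_T\theta)(X_i+Y_i^\top d),\qquad d=\frac{(\delta,\beta\theta)}{1+c_T\theta}.\tag{7}
$$
We have $\bar X,\bar B=O_P(T^{-1/2})$ and $\|\bar W\|=O_P(\nu)$.

Let $F_T$ be the average of the laws of the $X_i$, with associated functions $f_T$, $h_T$ and quantile function $q_T$. It is symmetric and unimodal, and converges to $F$ weakly and in second moment. Finally, let
$$
\omega=\frac1T\max_{|S|\le k}\sum_{i\in S}\lambda_i^2 .
$$
When $N/T\to0$, uniform integrability gives $\omega\to0$. Also $\omega\ge k/T\ge\sqrt\nu$.

### B.2 Uniform Linearization of CVaR Scores

**Lemma B.1.** Let $R=\log(1/\omega)$. Uniformly over $\|d\|\le R\nu$, $\alpha\in(0,1)$, and maximizers $\pi$ of $\sum_i\pi_i(X_i+Y_i^\top d)$ subject to $\pi\in[0,1]^T$ and $\sum_i\pi_i=T(1-\alpha)$,
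$$
\Big\|\frac1T\sum_i\big(\pi_i-1\{X_i>q_T(\alpha)\}\big)Y_i-h_T(q_T(\alpha))\,d\Big\|=O_P(\nu\omega^{1/8}).
$$
With probability tending to one, each of these sums has at most $k$ nonzero terms.

*Proof.* Indicators of half-spaces in $\mathbb R^N$, and differences of two such indicators, have $L^2(Q)$ covering numbers at most $(C/\epsilon)^{CN}$ for every probability measure $Q$ (Vershynin, 2018, Chapter 8). By symmetrization and Dudley's entropy bound, the empirical frequencies of half-spaces and of their symmetric differences have expected uniform deviation $O(\nu)$.

*Reduction to indicators.* A maximizer has $\pi_i=1\{X_i+Y_i^\top d>t\}$ for some $t$, except at ties. Almost surely no hyperplane contains more than $N$ observations, so there are at most $N$ ties.

The average law of $X_i+Y_i^\top d$ is $F_T(\cdot/\varsigma)$, where $\varsigma^2=1+\|d\|^2$. Since $|x|f_T(x)\le1/2$, it is uniformly within $\|d\|^2$ of $F_T$. Hence $F_T(t)=\alpha+O_P(\nu)$. Apart from ties, it therefore suffices to consider
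$$
\chi_i=1\{X_i+Y_i^\top d>t\}-1\{X_i>q\},\qquad \|d\|\le R\nu,\quad |F_T(t)-F_T(q)|\le R\nu .
$$
We have $P(|Z_i-t/\lambda_i|\le|G_i^\top d|)\le C\|d\|$. Thus the largest number of nonzero $\chi_i$ over this class has mean $O(R\nu T)=o(k)$. Since also $N=o(k)$, the last assertion follows.

Rotation invariance and the bound $|h_T(x)-h_T(x')|^2\le|F_T(x)-F_T(x')|$ give
$$
\frac1T\sum_iE[\chi_iY_i]=h_T(t/\varsigma)\,d/\varsigma=h_T(q)\,d+O((R\nu)^{3/2}).
$$
It remains to bound the centered sum and the ties.

*The largest volatilities.* Let $H$ index the $N$ largest $\lambda_i$. For arbitrary coefficients in $[-1,1]$, these observations contribute at most $T^{-1}\|G_H\|_{\rm op}\sqrt{T\omega}$. This has mean $O(\nu\sqrt\omega)$.

*The remaining observations.* For $i\notin H$ we have $\lambda_i^2\le T\omega/N$, so $\sum_{i\notin H}\lambda_i^4\le T^2\omega/N$. Let $v$ range over a $1/2$-net of the unit sphere with at most $5^N$ points, and put $a_i(v)=\lambda_iv^\top G_i\,1\{i\notin H\}$. Bernstein's inequality for subexponential variables and a union bound give
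$$
E\max_v\sum_ia_i(v)^2\le CT,\qquad E\,\Xi\le CT\sqrt\omega,
$$
where $\Xi=\max_v\sum_ia_i(v)^2\,1\{(v^\top G_i)^2>\omega^{-1/2}\}$. For every index set $S$,
$$
\max_v\sum_{i\in S}a_i(v)^2\le T\sqrt\omega\,(1+|S|/k)+\Xi.\tag{8}
$$
By Cauchy–Schwarz, the ties outside $H$ therefore contribute $O_P(\nu\omega^{1/4})$.

Let $A_1=\max_v\|a(v)\|$, and let $A_2$ be the radius of the set of vectors $(a_i(v)\chi_i)_i$. By (8), $EA_2^2\le CT\sqrt\omega$. This set has Euclidean covering numbers at most $5^N(CA_1/\epsilon)^{CN}$. Its Rademacher average is thus at most
$$
C\sqrt N\int_0^{A_2}\sqrt{\log(CA_1/\epsilon)}\,d\epsilon\le C\sqrt{NA_1A_2}.
$$
The right side has mean at most $C\sqrt{NT}\,\omega^{1/8}$. Symmetrization completes the proof. ∎

### B.3 The Estimated Criterion

Identify $g\in\mathcal G_K$ with a step function on $(0,1)$, and define
$$
\kappa_T(g)=\int_0^1gq_T,\qquad \psi_g=g\circ F_T+c_T\kappa_T(g),\qquad Q_T(g)=\|\psi_g\|_{h_T}^2-2\kappa_T(g).
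$$

**Lemma B.2.** There is a deterministic set $\mathcal K_T$ of at most four powers of two, all of order $\log(1/\omega)$, such that $P(\hat K\in\mathcal K_T)\to1$. For $K\in\mathcal K_T$,
$$
\sup_{g\in\mathcal G_K}|\hat Q(g)-Q_T(g)|=O_P(K^C\sqrt\omega).
$$

*Proof.* The $V_i$ are standardized versions of $\lambda_i\zeta_i$, where the $\zeta_i$ are i.i.d. copies of $Z$. The sample mean of these variables is $O_P(T^{-1/2})$, and their sample variance is $1+O_P(\sqrt\omega)$.

Splitting according to whether $\zeta_i^2>\omega^{-1/2}$ shows that $\hat\omega=O_P(\sqrt\omega)$. Among the $k$ largest $\lambda_i$, those with $|\zeta_i|\le\omega^{1/4}$ carry an expected fraction $O(\omega^{1/4})$ of the total $\sum\lambda_i^2$. Hence $\omega^2\le\hat\omega\le\omega^{1/3}$ with probability tending to one. This proves the first assertion.

Unimodality and Chebyshev's inequality give $f_T\ge K^{-3/2}/8$ between the quantiles of orders $1/(2K)$ and $1-1/(2K)$. These quantiles have absolute value at most $\sqrt K$. The errors in the $\hat q_j$ are therefore $O_P(K^C\sqrt\omega)$. The formulas for $\hat h_j$ and $\hat t_j$ are Lipschitz in $\hat q_j$. At the true quantiles they are averages with variance $O(K\omega)$, up to standardization. Their errors have the same bound.

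It remains to treat $\hat c$. Let $\mathcal V(y)=\|w_*+(y-\mu_0)b\|_\Sigma^2$ be the variance frontier and $\hat{\mathcal V}$ its sample version. Both are quadratic polynomials, and
$$
c_T=\frac{\mathcal V'(\mu_0)}{2\sqrt{\mathcal V(\mu_0)}},
$$
with the same formula for $\hat c$. Dropping the observations in $H$ and using Bernstein's inequality as above gives $\hat\Sigma\succeq(1-O_P(\sqrt\omega))\Sigma$. On the span of $w_*$ and $b$, Chebyshev's inequality shows that $\hat\Sigma$ and $\Sigma$ agree up to relative error $O_P(\sqrt\omega)$. Moreover, $|w^\top(\bar{\mathbf r}-\mu)|\le O_P(\nu)\|w\|_\Sigma$ uniformly in $w$, and $\sqrt{\mathcal V}$ is $\|b\|_\Sigma$-Lipschitz.

The first of these facts gives a lower bound on $\hat{\mathcal V}$, and testing with $w_*+\vartheta b$ gives an upper bound. Together,
$$
\hat{\mathcal V}(y)=\mathcal V(y)+s^2O_P(\sqrt\omega),\qquad y\in\{\mu_0-s,\ \mu_0,\ \mu_0+s\}.
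$$
Three values determine a quadratic, so $\hat c=c_T+O_P(\sqrt\omega)$. The bound on $\hat Q$ follows because $|g_j|\le K$. ∎

### B.4 Proof of Theorem 4.1

**The selected score.** For $K\in\mathcal K_T$, let $g^K$ minimize $Q_T$ over $\mathcal G_K$. Testing with the functions in (5), divided by $I^*$, gives $\limsup Q_T(g^K)\le-1/I^*$.

Consider any sequence $g\in\mathcal G_K$ with $Q_T(g)\le0$. By (3) for $F_T$, the norms $\|\psi_g\|_{h_T}$ are bounded. Apply (4) to the average law of the observations, with $\Psi_n=\psi_g(X_n)$. It gives
$$
Q_T(g)\ge-1/I^*+I^*\{\kappa_T(g)-1/I^*\}^2-o(1).
$$
Thus $Q_T(g^K)\to-1/I^*$. Whenever $Q_T(g)\to-1/I^*$, both $\kappa_T(g)$ and $\|\psi_g\|_{h_T}^2$ tend to $1/I^*$. By Lemma B.2, this applies in probability to $\hat g$.

Since $g\mapsto\psi_g$ is linear and $\mathcal G_K$ is convex,
$$
\|\psi_g-\psi_{g^K}\|_{h_T}^2\le Q_T(g)-Q_T(g^K),\qquad g\in\mathcal G_K.\tag{9}
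$$
On $\{\hat K=K\}$, it follows that $\|\psi_{\hat g}-\psi_{g^K}\|_{h_T}^2=O_P(K^C\sqrt\omega)$.

Put $\Gamma(g)=T^{-1}\sum_i\psi_g(X_i)W_i$. For deterministic $g,g'$,
$$
E\|\Gamma(g)-\Gamma(g')\|^2=\frac{N-2}T\,\|\psi_g-\psi_{g'}\|_{h_T}^2.\tag{10}
$$
Cauchy–Schwarz over the $K$ quantile cells gives, uniformly on $\mathcal G_K$,
$$
\|\Gamma(g)-\Gamma(g')\|\le O_P(\nu\sqrt K)\,\|\psi_g-\psi_{g'}\|_{h_T}.
$$
Hence $\Gamma(\hat g)=\Gamma(g^K)+o_P(\nu)$ on $\{\hat K=K\}$.

Let $g^\circ=g^K$ for the smallest $K\in\mathcal K_T$. The dyadic classes are nested, so (9) and (10) show that all the $\Gamma(g^K)$ agree up to $o_P(\nu)$. We conclude that
$$
\Gamma(\hat g)=\Gamma(g^\circ)+o_P(\nu),\qquad \kappa_T(\hat g)\xrightarrow{p}1/I^*,\qquad \|\psi_{g^\circ}\|_{h_T}^2\to1/I^*.\tag{11}
$$

**The portfolio.** The mean loss is constant on $\mathcal W_T$. Minimizing $\rho_{\hat m}$ is therefore equivalent to minimizing the convex function $\delta\mapsto\int\hat g\,q_e$, where $q_e$ is the empirical quantile function of the $e_i$. By (6) and (7), its subgradients are
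$$
\frac1T\sum_ip_iW_i+\frac{\bar W}{1-\bar B}\,\frac1T\sum_ip_iB_i,
\qquad p=\hat g_1\mathbf 1+\sum_{j<K}(\hat g_{j+1}-\hat g_j)\pi^{(j)},\tag{12}
$$
where $\pi^{(j)}$ is a maximizer as in Lemma B.1 with $\alpha=j/K$.

Restrict to $\|\delta\|\le R\nu/2$. Then $\theta=O_P(\nu)$, and $\|d\|\le R\nu$ with probability tending to one. Summation by parts gives
$$
\sum_{j<K}(\hat g_{j+1}-\hat g_j)h_T(q_T(j/K))=\kappa_T(\hat g).
$$
By Lemma B.1, uniformly on this ball,
$$
\frac1T\sum_ip_iY_i=\frac1T\sum_i\hat g(F_T(X_i))Y_i+\kappa_T(\hat g)d+o_P(\nu).
$$
The last coordinate shows that $T^{-1}\sum p_iB_i'=o_P(1)$. Each $\pi^{(j)}$ differs from $1\{X_i>q_T(j/K)\}$ in at most $k$ places, so
$$
\frac1T\sum_i p_iX_i=\kappa_T(\hat g)+O_P\big(K^C\sqrt{k/T}\big).
$$
Thus $T^{-1}\sum p_iB_i=c_T\kappa_T(\hat g)+o_P(1)$, and every subgradient in (12) equals
$$
\Gamma(\hat g)+\kappa_T(\hat g)\delta+o_P(\nu).
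$$
Since $\Gamma(\hat g)=O_P(\nu)$ and $R\to\infty$, the subgradients point strictly outward on the boundary of the ball. By convexity, minimizers exist and all lie inside it. From (11) and (6), they satisfy
$$
\hat\delta=-I^*\,\Gamma(g^\circ)+o_P(\nu),\qquad \hat\theta=\bar X+O_P(\nu^2).
$$

For fixed $N$, the vector $\sqrt T(\bar X,-I^*\Gamma(g^\circ))$ has covariance tending to $\operatorname{diag}(1,I^*I_{N-2})$. Lyapunov's condition holds because $|\psi_{g^\circ}|\le CK$ and $K^4\sum_i\lambda_i^4/T^2\le K^4\omega\to0$. This proves part 1.

In case (G), conditionally on the $X_i$, the vector $\sqrt T\,\Gamma(g^\circ)$ is centered Gaussian with covariance $T^{-1}\sum_i\lambda_i^2\psi_{g^\circ}(X_i)^2\,I_{N-2}$. The scalar factor tends in probability to $1/I^*$, by (11) and the same fourth-moment bound. If $N\to\infty$, then $\|\hat\delta\|^2/\nu^2\xrightarrow{p}I^*$ and $\hat\theta=o_P(\nu)$. This proves part 2. ∎

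## Appendix C: Proofs for Section 5

We keep the coordinates of Section B.1, now in case (G). Let $\gamma$ be an independent standard Gaussian vector in $\mathbb R^T$, and let $\bar\Phi$ be the Gaussian tail function.

### C.1 Optimality Conditions

Let $w\in\mathcal E_T$, with loss vector $\ell$. Almost surely, no portfolio has constant losses, since $T>N$. There is a subgradient $g$ of the criterion at $\ell$ such that $\sum_ig_i\mathbf r_i\in\operatorname{span}(\mathbf 1,\bar{\mathbf r})$.

Permutation invariance gives $(g_i-g_j)(\ell_i-\ell_j)\ge0$. The vector $g$ is nonconstant, since otherwise $\mathcal L(\bar\ell\mathbf 1)\ge\mathcal L(\ell)$. Adding a constant to $g$ yields a nonzero vector $\psi$, comonotone with $\ell$, such that $\sum_i\psi_i\mathbf r_i\in\operatorname{span}(\mathbf 1)$. Multiplying by $D^\top$ and $b^\top$ and normalizing, we obtain
$$
\sum_i\psi_iW_i=0,\qquad \sum_i\psi_i=\sum_i\psi_iB_i,\qquad \sum_i\lambda_i^2\psi_i^2=1.\tag{13}
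$$

### C.2 A Class of Monotone Scores

Under the hypotheses of Theorem 5.1, set
$$
\eta=\nu^{1/4},\qquad z=1+\sqrt{6\log(1/\nu)},\qquad k_0=\lceil\nu N\rceil,\qquad k_1=\lceil z\sqrt{Nk_0}\rceil .
$$
Since $\log T=o(N)$, we have $z^2k_0=o(k_1)$ and $k_1=o(N)$. Also $T\bar\Phi(z-1)\le T\nu^3\le k_0$.

Let $\bar\lambda$ be the $k_1$-th largest volatility. Define
$$
a_i=\min(\lambda_i,\bar\lambda),\qquad A(t)=\sum_ia_i^2\bar\Phi(t/\lambda_i),
$$
and let $t_1$ solve $\sum_i\bar\Phi(t_1/\lambda_i)=k_1\bar\Phi(1)$. Then $t_1\ge\bar\lambda$. Indices with $t_1/\lambda_i\le z$ have $a_i\ge\bar\lambda/z$, so
$$
A(t_1)\ge(\bar\lambda/z)^2\{k_1\bar\Phi(1)-k_0\},\qquad\text{and hence}\qquad k_0\bar\lambda^2/A(t_1)\to0.\tag{14}
$$
Uniformly over $x\in\mathbb R$ and $|y|\le\eta$,
$$
\bar\Phi(x-y)=(1+O(\eta z))\bar\Phi(x)+O(\nu^3).\tag{15}
$$

Let $\mathcal M$ consist of the left-continuous nondecreasing functions $\phi$ whose positive part is constant on $[t_1,\infty)$, whose negative part is constant on $(-\infty,-t_1]$, and for which
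$$
n(\phi)^2:=\sum_ia_i^2E\phi(X_i)^2\le4 .
$$
Call $\Delta\in\mathbb R^T$ *small* if $|\Delta_i|<\eta$ for all but at most $k_0$ indices. A *selection at* $\Delta$ is a vector with entries $\phi_i\in[\phi(y_i),\phi(y_i+)]$, where $y_i=X_i+\lambda_i\Delta_i$.

**Lemma C.1.** Uniformly over $\phi\in\mathcal M$, small $\Delta$, and selections at $\Delta$,
$$
\sum_ia_i^2\phi(X_i)^2=n(\phi)^2+o_P(1),\qquad \sum_ia_i^2\{\phi_i-\phi(X_i)\}^2=o_P(1).\tag{16}
$$
The error bounds depend only on $Z$. Moreover, for $1\le\varsigma\le1+\nu$,
$$
E\sup_{\phi\in\mathcal M}\Big|\sum_ia_i\gamma_i\phi(\varsigma X_i)\Big|\le C\sqrt{\log T}.\tag{17}
$$

*Proof.* By symmetry it suffices to treat $\phi\ge0$. Allowing an atom at $-\infty$, write $\phi(x)=\int1\{x>t\}\,d\phi(t)$ over $[-\infty,t_1]$. Then $n(\phi)^2=\int A\,d(\phi^2)$ and $\sup\phi^2\le4/A(t_1)$.

For $y\in\{-\eta,0,\eta\}$, put $\hat A_y(t)=\sum_ia_i^21\{X_i+y\lambda_i>t\}$. By (14) and (15), for $t\le t_1$ its mean is $(1+o(1))A(t)$ and its variance is at most $2\bar\lambda^2A(t)$. Apply Chebyshev's inequality at the points where $A(t)=(1+\epsilon)^jA(t_1)$. The failure probabilities sum to $O_\epsilon(\bar\lambda^2/A(t_1))=o(1)$. Monotonicity then gives $\hat A_y/A\to1$ in probability, uniformly on $[-\infty,t_1]$.

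The first claim in (16) follows by integrating against $d(\phi^2)$. For the second, the indices with $|\Delta_i|<\eta$ contribute at most
$$
\sum_ia_i^2\{\phi(X_i+\eta\lambda_i)^2-\phi(X_i-\eta\lambda_i)^2\}=\int(\hat A_\eta-\hat A_{-\eta})\,d(\phi^2)=o_P(1).
$$
The other indices contribute $O(k_0\bar\lambda^2/A(t_1))=o(1)$.

For (17), let $U(t)=\sum_ia_i\gamma_i1\{\varsigma X_i>t\}$. Since $\nu z\le\eta$, the estimate leading to (15) gives $EU(t)^2\le2A(t)$. Divide $[-\infty,t_1]$ into intervals $J_l$ on which $A_l\le A(t)<2A_l$, where $A_l=2^lA(t_1)$. By (14), there are $O(\log T)$ of them. Doob's inequality gives $E\sup_{J_l}U^2\le CA_l$.

If $p_l$ is the $d\phi$-mass of $J_l$, then $\sum_lA_lp_l^2\le\int A\,d(\phi^2)\le4$. Cauchy–Schwarz therefore gives
$$
\Big|\int U\,d\phi\Big|^2\le4\sum_l\sup_{J_l}U^2/A_l .
$$
Taking expectations proves (17). ∎

### C.3 Linearization over All Monotone Scores

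Put $\kappa(\phi)=\sum_ia_iZ_i\phi(X_i)$. By (16), $\sup_{\mathcal M}|\kappa|\le3\sqrt T$ with probability tending to one.

**Lemma C.2.** Fix $R\ge1$. Uniformly over $\phi\in\mathcal M$, $\|d\|\le R\nu$, and selections at $Gd$,
$$
\Big\|\sum_ia_i\{\phi_i-\phi(X_i)\}G_i-\kappa(\phi)d\Big\|=o_P(\sqrt N).
$$

*Proof.* Define the nonnegative convex function
$$
\mathcal B_\phi(\Delta)=\sum_ia_i\int_0^{\Delta_i}\{\phi(X_i+\lambda_iy)-\phi(X_i)\}\,dy .
$$
Its subgradients have entries $a_i\{\phi_i-\phi(X_i)\}$.

*One direction.* Let $Z(x)=Z+x\gamma$ for $0\le x\le4R\nu$. We have
$$
\gamma=\frac{xZ(x)+(\gamma-xZ)}{1+x^2},
$$
and $\gamma-xZ$ is independent of $Z(x)$. It follows that
$$
\frac d{dx}\mathcal B_\phi(x\gamma)=\frac{x}{1+x^2}\sum_ia_iZ_i(x)\phi(\lambda_iZ_i(x))+\mathrm{Rem}_\phi(x).
$$
The remainder consists of two sums of the form (17), so $E\sup_\phi|\mathrm{Rem}_\phi(x)|\le C\sqrt{\log T}$.

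The expected number of indices with $4R\nu|\gamma_i|\ge\eta/2$ is $o(T\nu^3)=o(k_0)$. Thus $x\gamma$ is small for all these $x$, with probability tending to one. By (16) and Cauchy–Schwarz, the displayed sum is $\kappa(\phi)+o_P(\sqrt T)$. Integrating in $x$, and using $\log T=o(N)$ and $\nu\sqrt T=\sqrt N$, gives
$$
\sup_{\phi\in\mathcal M,\ 0\le x\le4R\nu}\big|\mathcal B_\phi(x\gamma)-\tfrac12x^2\kappa(\phi)\big|=o_P(\nu\sqrt N).\tag{18}
$$

*A net of directions.* Condition on $Z$ outside an event of vanishing probability. There is then a set $\Omega\subset\mathbb R^T$ of Gaussian measure at least $1/2$ on which (18) holds with a deterministic $o(\nu\sqrt N)$ bound. We may also require that at most $k_0/2$ indices have $4R\nu|\gamma_i|\ge\eta/2$ on $\Omega$. Gaussian isoperimetry gives
$$
P\{\operatorname{dist}(\gamma,\Omega)>y\}\le e^{-y^2/2}.
$$

Fix $\epsilon\in(0,1)$ and an $\epsilon\nu$-net of the ball $\|d\|\le4R\nu$, of size at most $(12R/\epsilon)^N$. For each nonzero net point, $Gd/\|d\|$ is standard Gaussian. By a union bound, all these vectors lie within $C\sqrt N$ of $\Omega$ with probability tending to one, where $C=C(R,\epsilon)$.

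Write $Gd=\|d\|(\gamma'+v)$ with $\gamma'\in\Omega$ and $\|v\|\le C\sqrt N$. At most $O(\nu^2N/\eta^2)=o(k_0)$ coordinates of $\|d\|v$ have size at least $\eta/2$. Every point on the segment from $\|d\|\gamma'$ to $Gd$ is therefore small. By (16), the subgradients of $\mathcal B_\phi$ have norm $o(1)$ along this segment. Consequently, uniformly over $\phi$ and the net,
$$
\mathcal B_\phi(Gd)=\tfrac12\|d\|^2\kappa(\phi)+o_P(\nu\sqrt N).
$$

*The whole ball.* Put
$$
f_\phi(x)=\frac{\mathcal B_\phi(\nu Gx)}{\nu\sqrt N},\qquad p_\phi(x)=\frac{\kappa(\phi)\|x\|^2}{2\sqrt T}.
$$
With probability tending to one, $|f_\phi-p_\phi|\le\epsilon$ on the rescaled net for every $\phi$. The convex hull of that net contains the ball of radius $3R$, so $0\le f_\phi\le CR^2$ there. Hence $f_\phi$ is $CR$-Lipschitz on the ball of radius $2R$, and $|f_\phi-p_\phi|\le CR\epsilon$ on that ball.

Let $g$ be a subgradient of $f_\phi$ at a point with $\|x\|\le R$. For every unit vector $v$,
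$$
g^\top v\le\frac{f_\phi(x+\sqrt\epsilon\,v)-f_\phi(x)}{\sqrt\epsilon}\le\nabla p_\phi(x)^\top v+CR\sqrt\epsilon .
$$
Thus $\|g-\kappa(\phi)x/\sqrt T\|\le CR\sqrt\epsilon$, with an absolute constant $C$. Since $\epsilon$ is arbitrary, rescaling proves the lemma. ∎

### C.4 Proof of Theorem 5.1

The upper bound follows from Theorem 4.1, since $\hat w\in\mathcal E_T$. We prove the lower bound.

**A set of small Gaussian width.** Let
$$
H=\{i:\ \lambda_i>\bar\lambda\ \text{ or }\ \lambda_i(|Z_i|+\eta)\ge t_1\}.
$$
By (15), $E|H|=O(k_1)$. Let $\mathcal U$ consist of the vectors $(a_i\phi(X_i))_i+v$, where $\phi\in\mathcal M$, $\|v\|\le1$, and $v$ is supported on $H$ and at most $k_0$ further indices. This set depends only on $Z$. By (17), its Gaussian width is
$$
E_\gamma\sup_{u\in\mathcal U}|\gamma^\top u|=O_P\Big(\sqrt{\log T}+\sqrt{k_1}+\sqrt{k_0\log(eT/k_0)}\Big)=o_P(\sqrt N).
$$

We use the matrix deviation inequality (Vershynin, 2018, Theorem 9.1.1). For a standard Gaussian $T\times n$ matrix $G'$ and a fixed set $\mathcal U\subset\mathbb R^T$, it states that
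$$
E\sup_{u\in\mathcal U}\big|\|G'^\top u\|-\sqrt n\,\|u\|\big|\le C\,E\sup_{u\in\mathcal U}|\gamma^\top u|.
$$
Applied conditionally on $Z$, it gives
$$
\|G'^\top u\|=\sqrt N\,\|u\|+o_P(\sqrt N)\quad\text{uniformly over }u\in\mathcal U,\tag{19}
$$
both for $G'=G$ and for the first $N-2$ columns of $G$.

In particular, every submatrix of $G$ with $k_0$ rows has operator norm at most $2\sqrt N$, with probability tending to one. For fixed $R$ we have $\eta\sqrt{k_0}>2R\nu\sqrt N$ eventually. Hence $Gd$ is small for all $\|d\|\le R\nu$.

**Decomposing the multiplier.** It suffices to consider $w\in\mathcal E_T$ with $\mathrm{Err}(w)\le I^*$. All estimates below are uniform over these portfolios. By (7),
$$
\|d\|^2\le(1+o(1))\,\nu^2\,\mathrm{Err}(w).\tag{20}
$$
Take $\psi$ as in (13), and put $y_i=X_i+Y_i^\top d$. By comonotonicity, the $\psi_i$ are a selection at $Gd$ of a left-continuous nondecreasing function $\psi(\cdot)$. Clip both this function and the numbers $\psi_i$ to the interval
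$$
[\min\{0,\psi(-t_1)\},\ \max\{0,\psi(t_1)\}],
$$
obtaining $\phi$ and $\phi_i$. Then $\sum_i a_i^2\phi_i^2\le1$. By (16) and homogeneity, $n(\phi)\le2$, so $\phi\in\mathcal M$.

The vector $v_i=\lambda_i\psi_i-a_i\phi_i$ has norm at most one. It vanishes at every $i\notin H$ with $|G_i^\top d|<\eta$. Therefore
$$
u=(a_i\phi(X_i))_i+v\in\mathcal U,\qquad \|u-(\lambda_i\psi_i)_i\|=o_P(1).\tag{21}
$$
Lemma C.2 now gives
$$
\sum_i\psi_iY_i=G^\top u+\kappa(\phi)d+o_P(\sqrt N).\tag{22}
$$
The first $N-2$ coordinates on the left vanish by (13). Since $\|u\|=1+o_P(1)$, (19) yields
$$
|\kappa(\phi)|\,\|d\|\ge(1-o_P(1))\sqrt N.\tag{23}
$$

**Identifying the constant.** The vector $v$ has only $o_P(T)$ nonzero entries, so $|Z^\top v|=o_P(\sqrt T)$. By (21), $\sum_i\psi_iX_i=\kappa(\phi)+o_P(\sqrt T)$. Also, (22) shows that $\|\sum_i\psi_iY_i\|=O_P(\sqrt N)$. Together with (13) and $B_i=c_TX_i+\beta B_i'$, this gives
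$$
\sum_i\psi_iy_i=\kappa(\phi)+o_P(\sqrt T),\qquad \sum_i\psi_i=c\,\kappa(\phi)+o_P(\sqrt T).
$$

Pass to any subsequence on which the error terms vanish almost surely. Apply Lemma A.1 to $(y_j,\lambda_j,\sqrt T\psi_j)$, with $j$ uniform on $\{1,\dots,T\}$. Its hypotheses hold because the empirical law of $(Z_i,\lambda_i)$ converges, $\|Z\|^2/T\to1$, and $\|Gd\|^2/T\to0$. By (4) and the normalization in (13),
$$
I^*\kappa(\phi)^2/T\le1+o_P(1).
$$
Combining this with (23) gives $\|d\|^2\ge(I^*-o_P(1))\nu^2$. The theorem follows from (20). ∎

### C.5 Proof of Proposition 5.2

**Part 1.** Choose a sequence $\nu\to0$ with $\nu^2\ge3\epsilon_T$ and $\log T=o(\nu^2T)$. Construct $\mathcal M$ and $\mathcal U$ as above, with $\nu^2T$ in place of $N$. Lemma C.1 does not involve $G$ and remains valid. The Gaussian width of $\mathcal U$ is $o_P(\sqrt T)$.

Suppose $w\in\mathcal E_T$ and $\|w-w_*\|_\Sigma\le2\epsilon_Ts$. Then $\|d\|\le\nu^2$. With probability tending to one, $\|G\|_{\rm op}\le3\sqrt T$, so at most $9T\nu^4/\eta^2\le k_0$ coordinates of $Gd$ have size at least $\eta$. Thus $Gd$ is small and (21) holds. The matrix deviation inequality gives
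$$
\Big\|\sum_i\psi_iW_i\Big\|\ge\sqrt{N-2}-o_P(\sqrt T),
$$
which contradicts (13).

**Part 2.** Here $I^*=1+c^2$. Let $S$ index the $n=\lceil T^{1/10}\rceil$ largest $X_i$, and put
$$
U=-T^{-1/2}\sum_{i\notin S}(c+X_i)W_i,\qquad v=U/\|U\| .
$$
Then $\|U\|^2=N(I^*+o_P(1))$. Let $\chi$ be the projection of $(v^\top W_i)_{i\in S}$ onto the cone of nonnegative vectors ordered like the $X_i$. Extend it by zero outside $S$.

The projection of a standard Gaussian vector onto $\{0\le x_1\le\dots\le x_n\}$ has expected squared norm $\frac12\sum_{j\le n}j^{-1}$ (Amelunxen et al., 2014). Gaussian concentration therefore gives $\|\chi\|^2=(1+o_P(1))\Lambda$, where $\Lambda=(\log T)/20$. The components of $(W_i)_{i\in S}$ orthogonal to $v$ are conditionally independent of $\chi$. Hence
$$
\sum_i\chi_iW_i/\|\chi\|=\|\chi\|v+U',\qquad U'\perp v,\qquad \|U'\|^2=N(1+o_P(1)).
$$

Set $x=\sqrt{NI^*\Lambda}/(N+\Lambda)$, which is bounded. Consider the risk criterion
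$$
\frac1{2T}\sum_i(e_i-\bar e)^2+\frac{x}{\sqrt T\,\|\chi\|}\sum_j\chi_{(j)}(e_{(j)}-\bar e),
$$
where parentheses denote increasing order. Replacing the last sum by $\sum_i\chi_i(e_i-\bar e)$ gives a quadratic minorant. By (6) and (7), the Hessian of this minorant in $\delta$ is $I+o_P(1)$ in operator norm. Its gradient at zero is
$$
\frac1T\sum_i(c+X_i)W_i+\frac{x}{\sqrt T\,\|\chi\|}\sum_i\chi_iW_i+o_P(\nu).
$$
Its minimizer thus satisfies
$$
\sqrt T\,\delta=U-x(\|\chi\|v+U')+o_P(\sqrt N).
$$

At this minimizer, $\max_i|e_i-X_i|=O_P(T^{-1/2}\log T)$. Among observations above the Gaussian quantile of order $1-2n/T$, the expected number of pairs closer than $T^{-2/5}$ is $O(n^2T^{-2/5}\sqrt{\log T})=o(1)$. The top $n$ ranks of $e$ and $X$ therefore agree with probability tending to one. The minorant then equals the criterion at its minimizer, so the corresponding portfolio $w$ belongs to $\mathcal E_T$.

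Finally, $\theta=o_P(\nu)$, and
$$
\mathrm{Err}(w)=\frac{(\sqrt{NI^*}-x\sqrt\Lambda)^2+x^2N}{N}+o_P(1)=I^*\frac{N}{N+\Lambda}+o_P(1).\qquad\blacksquare
$$
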